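\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\vect}{\operatorname{vect}}
\newcommand{\svect}{\operatorname{svect}}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
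\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Virtual tangles and finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Brochier, a monoidal functor from a ribbon category $\cC$ to an arbitrary symmetric monoidal category yields a representation of virtual tangles. We determine the universal such functor when $\cC$ is any finite tensor category in characteristic zero. It is faithful exactly when $\cC$ is the category of modules over a Hopf algebra. Virtual tangles coloured by $\cC$ with projective source, taken modulo skein relations, are exactly the natural operations on super fiber functors. If $\cC$ is fusion, they form a finite product of super-Tannakian categories, one for each super fiber functor. The first and last statements have versions in positive characteristic. We also show that finiteness cannot be weakened to moderate growth.
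\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Framed oriented tangles form the free ribbon category $\T$ on one object~\cite{Shum,RT}, so an object $V$ of a ribbon category $\cC$ determines a functor $\mathrm{RT}_V:\T\to\cC$. Kauffman's rotational virtual tangles~\cite{Kau1,Kau2} form a symmetric monoidal category $v\T$, which receives a monoidal functor from $\T$ and has the following universal property.

\begin{thm*}[Brochier~\cite{Bro}]
For every strong monoidal functor $G$ from $\cC$ to a strict symmetric monoidal category $\cS$, the monoidal functor $G\circ \mathrm{RT}_V$ has a unique extension to a strict symmetric monoidal functor $G_V:v\T\to\cS$.
\end{thm*}

This theorem takes $(\cS,G)$ as its input, and the standard examples are the forgetful functors of Hopf algebras. But $\cS$ need not be abelian, its morphism spaces may be infinite dimensional, and its objects may have any dimension, as in Deligne's interpolation categories. One could therefore hope for many more examples, including the categories behind the Witten--Reshetikhin--Turaev invariants. The theorem does not say for which $\cC$ there is such a $G$, or what all the functors $G_V$ are. Nor does it say whether virtual tangles account for all the natural operations on fiber functors and all the relations between them.

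We answer these questions for linear functors on finite tensor categories, braided or not. Adjoining virtual crossings to a linear monoidal category $\cC$ gives a symmetric monoidal category $v\cC$ of \emph{$\cC$-coloured virtual tangles}. For formal reasons every $G$ extends uniquely to $v\cC$ (Proposition~\ref{prop:univ}), so that Brochier's functor factors as
\[
v\T\longrightarrow v\cC\longrightarrow \cS,
\]
where the first arrow does not depend on $G$. Our main result identifies the middle term (see Theorems~\ref{thm:exist}, \ref{thm:duality} and~\ref{thm:fusion}).

\begin{thm*}
Let $\cC$ be a finite tensor category over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item There is a faithful monoidal functor from $\cC$ to some symmetric monoidal category if and only if $\cC$ is the category of modules over a finite dimensional Hopf algebra.
\item If $X$ is projective, then $v\cC(X,Y)$ is the space of operations $F(X)\to F(Y)$ natural in $F$, where $F$ runs over the fiber functors of $\cC$ over supercommutative algebras.
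\item If $\cC$ is semisimple, the idempotent completion of $v\cC$ is
\[
\Rep(\Gamma_1,z_1)\times\dots\times\Rep(\Gamma_r,z_r).
\]
Here $F_1,\dots,F_r$ are the monoidal functors from $\cC$ to super vector spaces up to isomorphism, $\Gamma_i$ is the finite group of monoidal automorphisms of $F_i$, and $z_i\in\Gamma_i$ is the parity.
\end{enumerate}
\end{thm*}

Thus for a ribbon fusion category all the virtual link invariants $G_V$, for all $\cS$ and $G$, reduce to a finite list (Corollary~\ref{cor:links}). The list is empty for $SU(2)$ at level at least $2$. Statements (1) and (3) have versions in positive characteristic, whereas we prove (2) in characteristic zero only.

Statement (1) resembles Deligne's theorem~\cite{Del}, which suggests that it might hold for all tensor categories of moderate growth. We show that it fails for a finitely generated semisimple one (Proposition~\ref{prop:counter}). This example is not braided, and we do not know whether a braided example exists.

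The key observation is that a virtual crossing of two cables uses only one handle of a surface, however thick the cables are. Hence the $n!$ permutations of $n$ strands each use fewer than $n$ handles. When $\cC$ is finite, this confines them to a space whose dimension is exponential in $n$. The resulting linear relations force a polynomial identity, and hence produce finite dimensional quotients of $v\cC$.

The closest earlier result is due to Meir~\cite{Meir}. Starting from a finite dimensional Hopf algebra, he shows that its cocycle deformations form an affine variety whose coordinate ring is generated by certain traces. This is a counterpart of the surjectivity in (2), for closed diagrams and the reduced variety of ordinary fiber functors. The finiteness of the list in (3) is known from Ocneanu rigidity~\cite{ENO}. These results concern functors whose target is already well behaved, while the difficulty here is that nothing is known beforehand about $v\cC$. Virtual tangles are related to universal quantum invariants in~\cite{Hab,Bec}, and skein theories for virtual tangles are studied in~\cite{Edge}.

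Several of our tools are borrowed. The passage from permutations to identities is that of Razmyslov and Procesi~\cite{Pro}. Playing factorial against exponential growth goes back to Regev~\cite{Reg}, and is used for tensor categories in~\cite{Del,EP}. Lemma~\ref{lem:split} adapts an argument of~\cite{KMMZ}, see also~\cite{CSZ}. Section~\ref{sec:op} follows the local trivialization strategy of~\cite{Del}, using $GL(m|n)$ in the spirit of~\cite{EHS}. The averaging in Section~\ref{sec:fusion} is the one behind Ocneanu rigidity.

\section{The category $v\cC$}

\subsection{Finite tensor categories}\label{sec:prelim}
We work over an algebraically closed field $k$, of any characteristic unless stated otherwise. Categories and functors are $k$-linear and monoidal functors are strong. We write $\cC(X,Y)$ for morphism spaces, and assume without loss of generality that $\cC$ is small and strict.

A \emph{finite tensor category} is a rigid monoidal category with $\End(\one)=k$ which is equivalent, as a linear category, to the finite dimensional modules over a finite dimensional algebra. It is \emph{fusion} if it is semisimple. We use the following standard facts~\cite[Chapters 4--6]{EGNO}.
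\begin{itemize}
\item The tensor product is exact, and the evaluation of a non-zero object is an epimorphism. Projective objects are stable under duals and under tensoring with arbitrary objects.
\item Exact monoidal functors between finite tensor categories are faithful and preserve Frobenius--Perron dimensions. There is one from $\cC$ to $\vect$ if and only if $\cC$ is the category of finite dimensional modules over a finite dimensional Hopf algebra.
\item Let $P_i$ be the indecomposable projectives. There are real numbers $c_i>0$ such that $\rho=\sum c_i[P_i]$ satisfies $\rho^2=\rho$ in the real Grothendieck ring of projective objects. (This is the normalized regular element.)
\end{itemize}

For a finite group $\Gamma$ and a central element $z$ with $z^2=1$, let $\Rep(\Gamma,z)$ be the symmetric category of representations of $\Gamma$ on finite dimensional super vector spaces on which $z$ acts as the parity.

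\begin{thm}[Deligne~\cite{Del}]\label{thm:deligne}
In characteristic zero, a symmetric finite tensor category $\cD$ has an exact symmetric monoidal functor $\omega$ to $\svect$. If $\cD$ is fusion, then $\omega$ is unique up to isomorphism, its group $\Gamma$ of monoidal automorphisms is finite, and $\omega$ identifies $\cD$ with $\Rep(\Gamma,z)$, where $z$ is the parity.
\end{thm}

\subsection{Coloured virtual tangles}
\begin{defi}
Let $\cC$ be a strict monoidal category. The strict monoidal category $v\cC$ has the same objects as $\cC$. It is obtained by adjoining to $\cC$ morphisms $\sigma_{X,Y}:X\ot Y\to Y\ot X$ subject to
\[
\sigma_{Y,X}\sigma_{X,Y}=\id,\qquad
\sigma_{X\ot Y,Z}=(\sigma_{X,Z}\ot\id_Y)(\id_X\ot\sigma_{Y,Z}),
\]
and to $\sigma\circ(f\ot g)=(g\ot f)\circ\sigma$ whenever each of $f,g$ is a morphism of $\cC$ or one of the $\sigma_{X,Y}$. We write $\iota:\cC\to v\cC$ for the canonical functor.
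\end{defi}

The relations imply that $\sigma$ is natural with respect to all morphisms, so $v\cC$ is symmetric monoidal. It is rigid if $\cC$ is. When $\cC$ is ribbon, its morphisms are linear combinations of diagrams of $\cC$-coloured ribbon graphs with virtual crossings. These are taken modulo the rotational virtual moves and the \emph{skein relations} of $\cC$, that is, the linear relations which hold in $\cC$, applied in a box containing no virtual crossing.

\begin{prop}\label{prop:univ}
Every monoidal functor $G$ from $\cC$ to a symmetric monoidal category $\cS$ extends uniquely to a symmetric monoidal functor $\tilde G:v\cC\to\cS$. Monoidal isomorphisms $G\cong G'$ are the same as monoidal isomorphisms $\tilde G\cong\tilde G'$.
\end{prop}
\begin{proof}
Let $\gamma_{X,Y}:GX\ot GY\to G(X\ot Y)$ be the monoidal structure and $s$ the symmetry of $\cS$. Consider the category with the objects of $\cC$ and morphism spaces $\cS(GX,GY)$. It is strict monoidal for the product $\gamma(f\ot g)\gamma^{-1}$, and $\gamma s\gamma^{-1}$ is a symmetry on it. So $\tilde G(\sigma)=\gamma s\gamma^{-1}$, which is the only possible choice, respects the relations. A monoidal isomorphism intertwines these morphisms by naturality of $s$.
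\end{proof}

For the linearization of $\T$, this is the universal property of~\cite{Bro}, so in that case $v\cC$ is equivalent to the linearization of $v\T$. For a ribbon category $\cC$, Brochier's theorem applied to $\iota$ gives a functor $\iota_V:v\T\to v\cC$, and $G_V\cong\tilde G\circ\iota_V$.

\section{A finiteness property for $v\cC$}

From now until Section~\ref{sec:growth}, $\cC$ is a finite tensor category. We fix a projective generator $P$ and put
\[
T=P^{\ot4},\qquad R=v\cC(T,T),\qquad \tau=\id_P\ot\sigma_{P,P}\ot\id_P\in R.
\]
Since $P$ maps onto $\one$, the object $T$ maps onto $P$, so it is again a projective generator. An object of $v\cC$ is called projective if it is projective in $\cC$.

\subsection{A polynomial identity}
By a \emph{handle} we mean a morphism $\id_U\ot\sigma_{X,Y}\ot\id_W$, for arbitrary objects $U,X,Y,W$. Every morphism of $v\cC$ is a sum of composites of handles and morphisms of $\cC$.

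\begin{lem}\label{lem:normal}
Let $Q$ be projective. A composite $Q\to Z$ of $g\geq1$ handles and any number of morphisms of $\cC$ is a sum of morphisms
\[
f_g\,\tau\, f_{g-1}\cdots f_1\,\tau\, f_0,
\]
with $f_0\in\cC(Q,T)$, $f_g\in\cC(T,Z)$ and $f_1,\dots,f_{g-1}\in\cC(T,T)$.
\end{lem}
\begin{proof}
Let $f:Q\to U\ot X\ot Y\ot W$ be the morphism of $\cC$ preceding the first handle. Cover each of the four factors by a sum of copies of $P$. The tensor product of these covers is an epimorphism, so $f$ lifts along it. Hence $f$ is a finite sum of terms $(u\ot x\ot y\ot w)f_0$, where $u,x,y,w$ are morphisms of $\cC$ with source $P$. By naturality,
\[
(\id_U\ot\sigma_{X,Y}\ot\id_W)(u\ot x\ot y\ot w)f_0=(u\ot y\ot x\ot w)\,\tau f_0 .
\]
What follows $\tau$ in the whole composite has source $T$ and $g-1$ handles, and we conclude by induction.
\end{proof}

\begin{prop}\label{prop:PI}
The algebra $R$ is finitely generated and satisfies a non-zero multilinear polynomial identity.
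\end{prop}
\begin{proof}
By Lemma~\ref{lem:normal}, $R$ is generated by $\tau$ and the image of $\cC(T,T)$. Let $e=\dim\cC(T,T)$ and choose $a$ such that $T\ot T$ is a summand of $T^{\oplus a}$. Then $T^{\ot(n+1)}$ is a summand of $T^{\oplus a^n}$.

Any permutation of the factors of $T^{\ot(n+1)}$ is a composite of $n$ handles, some possibly trivial: insert the factors one at a time, each passing a block of consecutive factors. By Lemma~\ref{lem:normal}, the permutations therefore span a space of dimension at most
\[
(a^ne)^2e^{n-1}=a^{2n}e^{n+1}.
\]
For large $n$ this is less than $n!$. So there is a non-trivial relation $\sum\lambda_\pi\pi=0$ in $v\cC$ among the $n!$ cycles $\pi$ of length $n+1$ on $\{0,\dots,n\}$.

Let $x_1,\dots,x_n\in R$. Precompose the relation with $\id_T\ot x_1\ot\dots\ot x_n$, and take the partial trace over the last $n$ factors in the rigid symmetric category $v\cC$. Following the single strand gives
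\[
\sum_\pi\lambda_\pi\, x_{\pi^n(0)}\cdots x_{\pi^2(0)}x_{\pi(0)}=0 .
\]
Distinct cycles give distinct monomials, so this identity is non-zero.
\end{proof}

For a finitely generated $k$-algebra with a polynomial identity, Kaplansky's theorem and the Nullstellensatz of Amitsur and Procesi~\cite[13.3.8, 13.10.3]{MR} give the following two properties.

\begin{cor}\label{cor:PI}
The simple $R$-modules have bounded finite dimension, and every element of the Jacobson radical of $R$ is nilpotent.
\end{cor}

\subsection{Modules and tensor ideals}
Let $\cS$ be a quotient of $v\cC$ by a tensor ideal of morphisms. We call it a \emph{finite quotient} if its morphism spaces are finite dimensional. Let $R_\cS=\cS(T,T)$, let $\hat\cS$ be the category of right $R_\cS$-modules, and let $h=\cS(T,-):\cS\to\hat\cS$.

\begin{lem}\label{lem:day}\leavevmode
\begin{enumerate}
\item The restriction of $h$ to $\cC$ is exact, and $h$ is bijective on morphisms with projective source.
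\item The category $\hat\cS$ has a symmetric monoidal structure, cocontinuous in each variable, for which $h$ is symmetric monoidal.
\item Let $F$ be a symmetric monoidal functor from $\cS$ to a cocomplete category with cocontinuous tensor product, and assume that $F$ is right exact on $\cC$. Then $\hat F=-\ot_{R_\cS}F(T)$ is symmetric monoidal and $\hat Fh\cong F$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $h(X)\cong\cS(\one,X\ot T^*)$, and $-\ot T^*$ turns short exact sequences of $\cC$ into split ones. This gives exactness. The rest of (1) is the Yoneda lemma.

Identify $\hat\cS$ with the linear presheaves on the full subcategory of projective objects of $\cS$. This subcategory is closed under $\ot$, so Day convolution gives an associative, symmetric, cocontinuous product on $\hat\cS$. The canonical map $h(X)\ot h(Y)\to h(X\ot Y)$ is invertible for projective $X$ and $Y$. Both sides are right exact on $\cC$ in each variable, so it is always invertible. In particular $h(\one)\ot-$ is isomorphic to the identity on representable presheaves, hence on all presheaves, and $h(\one)$ is a unit. This proves (2).

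In (3), the isomorphism $\hat Fh\cong F$ holds on projective objects, and by right exactness on all objects, including $\one$. The monoidal structure of $F$ then extends to $\hat F$ by cocontinuity.
\end{proof}

We often omit $h$ from the notation. A dualizable object $Z$ is called \emph{faithful} if $Z^*\ot Z\to\one$ is an epimorphism. In that case $Z\ot-$ is exact and kills no non-zero object, so it is a faithful functor. Finitely generated projective modules are dualizable, being summands of sums of copies of $T$, and $T$ is faithful by (1).

For a two-sided ideal $J\subset R_\cS$, we also write $J$ for the ideal of $\cS$ formed by those $f:X\to Y$ such that $bfa\in J$ for all $a:T\to X$ and $b:Y\to T$. Put
\[
J^\circ=\{f\ :\ \id_T\ot f\in J\}.
\]

\begin{lem}\label{lem:core}
The ideal $J^\circ$ is the largest tensor ideal contained in $J$. If $J$ has finite codimension in $R_\cS$, then $\cS/J^\circ$ is a finite quotient.
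\end{lem}
\begin{proof}
Let $f:U\to W$ lie in $J^\circ$, let $X$ be any object, and choose an epimorphism $p:T^{\oplus m}\to X$ in $\cC$. By Lemma~\ref{lem:day}(1), each $a:T\to X\ot U$ has the form $(p\ot\id)a'$. For $b:X\ot W\to T$ we get
\[
b(\id_X\ot f)a=b(p\ot\id)(\id_{T^{\oplus m}}\ot f)a'\in J .
\]
So $f\in J^\circ$ if and only if $\id_X\ot f\in J$ for all $X$. As $\cS$ is symmetric, the first claim follows. For the second, $\cS(U,W)/J^\circ$ embeds in $\cS(T\ot U,T\ot W)/J$, which is a summand of a space of matrices over $R_\cS/J$.
\end{proof}

Let $\cS$ be a finite quotient. A morphism of finitely generated projective $R_\cS$-modules is \emph{radical} if it vanishes modulo the Jacobson radical of $R_\cS$. Any morphism $f$ of such modules is isomorphic to $\id_Y\oplus f'$ with $f'$ radical. The class $r(f)=[Y]$, in the real Grothendieck group $K$ of these modules, is determined by the image of $f$ modulo the radical. It is additive under direct sums.

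\begin{lem}\label{lem:split}
Write $\id_{P_i}\ot f\cong\id_{Y_i}\oplus f_i$ with $f_i$ radical. Then $\id_T\ot f_i$ is radical for every $i$.
\end{lem}
\begin{proof}
Put $\mu=\sum c_i[Y_i]$. The class $r(\id_Q\ot f)$ is additive in $Q$, so $\rho^2=\rho$ gives
\begin{equation}\label{eq:rank}
\mu=\sum_{i,j}c_jc_i\,r(\id_{P_j\ot P_i}\ot f)=\rho\mu+\sum_{i,j}c_jc_i\,r(\id_{P_j}\ot f_i).
\end{equation}
Let $\ell:K\to\mathbb R$ count indecomposable summands, and put $w(y)=\ell(\rho y)$. Then $w(\rho\mu)=w(\mu)$. Also $w$ is positive on non-zero modules, because $T$ is faithful. Applying $w$ to~\eqref{eq:rank} shows that every $r(\id_{P_j}\ot f_i)$ is zero. Finally, $T$ is a sum of copies of the $P_j$.
\end{proof}

\subsection{Existence of fiber functors}
\begin{prop}\label{prop:points}
Let $J\subset R$ be the annihilator of a simple module, and let $\cS=v\cC/J^\circ$. The category $\cD_J$ of finite dimensional $R_\cS$-modules is a symmetric finite tensor category, and $h$ gives an exact monoidal functor $\cC\to\cD_J$.
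\end{prop}
\begin{proof}
By Corollary~\ref{cor:PI} and Lemma~\ref{lem:core}, $\cS$ is a finite quotient with $R_\cS\neq0$, and no non-zero tensor ideal of $\cS$ lies in the image of $J$. The radical $N$ of $R_\cS$ lies in that image, so $N^\circ=0$. Hence in Lemma~\ref{lem:split} all the $f_i$ vanish.

Write $M\in\cD_J$ as the cokernel of a morphism $f$ of finitely generated projectives. We have just seen that $\id_T\ot f$ is the direct sum of an isomorphism and a zero map. So $T\ot M$ is projective, hence dualizable, and $T\ot M\ot-$ is exact. Since $T$ is faithful, $M\ot-$ is exact. Thus the tensor product of $\cD_J$ is exact, and the evaluation $\ker(f^*)\ot M\to\one$ induces isomorphisms
\[
\Hom(L,L'\ot\ker f^*)\cong\Hom(L\ot M,L').
\]
Therefore $\ker f^*$ is dual to $M$, and $\cD_J$ is rigid.

It follows that $\End(\one)$ is a product of copies of $k$~\cite[Theorem 4.3.1]{EGNO}. An idempotent $\epsilon\in\End(\one)$ acts on our simple module by $0$ or $1$, and after replacing it by $1-\epsilon$ we may assume that it acts by $0$. The morphisms $f$ of $\cS$ with $h(f)=\epsilon h(f)$ form a tensor ideal lying in the image of $J$, so they all vanish. Thus $\epsilon\id_T=0$ and $\epsilon=0$. Hence $\End(\one)=k$. The last assertion is Lemma~\ref{lem:day}.
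\end{proof}

\begin{thm}\label{thm:exist}
For a finite tensor category $\cC$ in any characteristic, the following are equivalent:
\begin{enumerate}
\item $\iota:\cC\to v\cC$ is faithful;
\item some monoidal functor from $\cC$ to a symmetric monoidal category is faithful;
\item some such functor is non-zero on a projective object;
\item $\cC$ has an exact monoidal functor to a symmetric finite tensor category.
\end{enumerate}
In characteristic zero, they hold if and only if $\cC$ is the category of modules over a finite dimensional Hopf algebra.
\end{thm}
\begin{proof}
Clearly (1) implies (2) and (2) implies (3). If (3) holds then $R\neq0$ by Proposition~\ref{prop:univ}. So $R$ has a simple module, and Proposition~\ref{prop:points} gives (4). A functor as in (4) is faithful and factors through $\iota$, which gives (1).

In characteristic zero, compose the functor in (4) with the one from Theorem~\ref{thm:deligne} and with the forgetful functor $\svect\to\vect$. The result is exact and monoidal, so $\cC$ comes from a Hopf algebra. The converse is immediate.
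\end{proof}

\begin{rmk}
Suppose that $k$ has characteristic $p>0$. If $\cC$ is fusion, the unit of $\cD_J$ is projective, so $\cD_J$ is fusion. By Ostrik's theorem~\cite{Ost} it maps to the Verlinde category $\mathrm{Ver}_p$, which can therefore be taken as the target in (4). The preprint~\cite{OAI} states that every symmetric finite tensor category has an exact symmetric monoidal functor to some $\mathrm{Ver}_{p^n}$, which gives the corresponding statement for general $\cC$. We do not use this below.
\end{rmk}

\section{Virtual tangles and operations on fiber functors}\label{sec:op}

In this section $k$ has characteristic zero.

\begin{defi}
A \emph{fiber functor} over a supercommutative $k$-algebra $\Lambda$ is an exact monoidal functor $F$ from $\cC$ to the category of $\Lambda$-supermodules and even maps. An \emph{operation} from $X$ to $Y$ is a family of even $\Lambda$-linear maps $\phi_F:F(X)\to F(Y)$, one for each pair $(\Lambda,F)$, compatible with monoidal isomorphisms and with extension of scalars. We write $\Op(X,Y)$ for the space of operations.
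\end{defi}

The modules $F(X)$ are dualizable, hence projective, so extension of scalars preserves fiber functors. By Proposition~\ref{prop:univ}, each $f\in v\cC(X,Y)$ defines an operation $F\mapsto\tilde F(f)$.

\begin{thm}\label{thm:duality}
The kernel of $v\cC(X,Y)\to\Op(X,Y)$ consists of those $f$ for which $\id_T\ot f=0$. If $X$ is projective, this map is bijective.
\end{thm}

An operation is determined by its composite with a projective cover of its source, so the theorem accounts for all operations.

Let $\cA$ be the category of $\ZZ/2$-graded right $R$-modules, with the tensor product of Lemma~\ref{lem:day} and the Koszul sign rule. Each fiber functor $F$ extends to a cocontinuous symmetric monoidal functor $\hat F$ on $\cA$ which commutes with the parity shift $\Pi$. The main step is to show that $\iota$ is itself a fiber functor after a faithfully flat extension.

\begin{prop}\label{prop:cover}
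There is a commutative algebra $B$ in $\cA$ such that:
\begin{enumerate}
\item $B$ is a direct sum of dualizable objects, one of which is faithful;
\item for $X\in\cC$, the $B$-module $B\ot X$ is a summand of a finite sum of copies of $B$ and $\Pi B$, and $B\ot-$ takes short exact sequences of $\cC$ to split sequences of $B$-modules.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $R\ne0$. For each annihilator $J$ of a simple module, choose $\omega_J:\cD_J\to\svect$ as in Theorem~\ref{thm:deligne}, and let $F_J$ be the resulting fiber functor over $k$. On finitely generated modules, $\hat F_J$ is reduction modulo $J^\circ$ followed by the faithful functor $\omega_J$. A non-zero finitely generated module has a simple quotient, so
\begin{equation}\label{eq:test}
\text{a finitely generated module killed by every $\hat F_J$ is zero.}
\end{equation}

\emph{Step 1: separating the ranks.} The space $F_J(T)$ has dimension $(m|n)$, where $m+n=d$ is the Frobenius--Perron dimension of $T$. Let $\theta\in v\cC(\one,\one)$ be the dimension of $T$ in the symmetric category $v\cC$. It acts on $\cD_J$ by $m-n$. Hence $\prod_{m+n=d}(\theta-m+n)\id_T$ lies in the Jacobson radical of $R$, and is nilpotent by Corollary~\ref{cor:PI}. As $T$ is faithful, $\cA$ splits as a finite product of symmetric monoidal categories $\cA_{m|n}$, with $\theta-m+n$ nilpotent on $\cA_{m|n}$. The functor $\hat F_J$ factors through $\cA_{m|n}$ exactly when $F_J(T)$ has dimension $(m|n)$.

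It is enough to construct $B$ in each factor, so fix a non-zero factor and consider only the corresponding $J$. The unit is a quotient of $T$, hence finitely generated. Applying~\eqref{eq:test} to the cokernel of the evaluation shows that a dualizable object killed by no $\hat F_J$ is faithful.

\emph{Step 2: a functor from representations of $GL(m|n)$.} For a partition $\lambda$ of $N$, let $z_\lambda\in kS_N$ be the associated central idempotent. Let $W=k^{m|n}$. By~\cite{Ser,BR}, the map $kS_N\to\End_{GL(m|n)}(W^{\ot N})$ is onto, and $z_\lambda$ is in its kernel if and only if $\lambda_{m+1}>n$. By Step 1, the image of $z_\lambda$ on $T^{\ot N}$ is zero if $\lambda_{m+1}>n$, and is faithful otherwise.

Let $\lambda$ be the rectangle with $m+1$ rows and $n+1$ columns, and let $\mu$ be obtained by removing its corner. For an object of generic dimension $t$, the partial trace of $z_\lambda$ over the last factor is a central element of $k[t][S_{N-1}]$. It is a multiple of $z_\mu$, since $z_\lambda z_\mu=z_\lambda$. The trace of any $z_\nu$ is a non-zero rational multiple of $\prod_{(i,j)\in\nu}(t+j-i)$. So this partial trace is a non-zero rational multiple of $(t-m+n)z_\mu$. Consequently $\theta-m+n$ kills a faithful object, and $\theta=m-n$.

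Call the representations $W^{\ot a}\ot(W^*)^{\ot b}$ and their parity shifts \emph{mixed tensors}. There are no morphisms between distinct tensor powers of $W$. By duality, the result of~\cite{Ser,BR} therefore describes all morphisms between mixed tensors and all their relations, and we have checked these relations for $T$. Let $\cM$ be the category of arbitrary direct sums of summands of mixed tensors. We obtain a symmetric monoidal functor $\Phi:\cM\to\cA_{m|n}$ with $\Phi(W)=T$, which preserves direct sums and $\Pi$. The functor $\hat F_J\Phi$ sends $W$ to a space of dimension $(m|n)$, so it is isomorphic to the forgetful functor. Hence $\Phi$ sends non-zero finite dimensional objects to faithful ones.

\emph{Step 3: the algebra.} Let $\cO$ be the algebra of functions on $GL(m|n)$, with the regular action. It is a direct sum of finite dimensional indecomposable injective representations, and these are also projective~\cite{Serg}. The matrix coefficients of mixed tensors span $\cO$. So each of these summands is a quotient, and hence a summand, of a finite sum of mixed tensors. Thus $\cO\in\cM$, and $B=\Phi(\cO)$ is a commutative algebra satisfying (1).

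The coaction gives an equivariant isomorphism of $\cO$-modules $\cO\ot W\cong\cO^{m|n}$, whence $B\ot T\cong B^{m|n}$. As $m+n>0$, the functor $B\ot-$ is, up to parity, a summand of $B\ot T\ot-$. Now $T\ot X$ is a summand of a finite sum of copies of $T$, and $T\ot-$ splits short exact sequences of $\cC$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
For $M\in\cA$, let $\Inv(M)$ be the super vector space $\cA(\one,M)\oplus\cA(\Pi\one,M)$. Let $C$ be a commutative algebra in $\cA$. Then $\Inv$ is a symmetric monoidal equivalence from the summands of finite sums of copies of $C$ and $\Pi C$ to the finitely generated projective $\Inv(C)$-supermodules. It is compatible with extension of scalars. If $C$ admits an algebra map from $B$, Proposition~\ref{prop:cover}(2) shows that
\[
F_C=\Inv(C\ot-)
\]
is a fiber functor over $\Inv(C)$. By uniqueness, $\tilde F_C$ is given by the same formula.

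If $f$ defines the zero operation, then $\id_B\ot h(f)=0$. So $h(f)=0$, since $B\ot-$ is faithful. Then $h(\id_T\ot f)=0$, and $\id_T\ot f=0$ by Lemma~\ref{lem:day}(1). Conversely, if $\id_T\ot f=0$ then $h(f)=0$, and $\tilde F(f)=\hat Fh(f)=0$ for every $F$. If $X$ is projective, $h(f)=0$ implies $f=0$.

Now let $X$ be projective and let $\phi\in\Op(X,Y)$. Write $\phi_{F_B}=\Inv(\psi)$ for a $B$-linear map $\psi:B\ot X\to B\ot Y$. Extending scalars along either of the two algebra maps $B\to B\ot B$ turns $F_B$ into $F_{B\ot B}$. So the two extensions of $\psi$ agree, both being given by $\phi_{F_{B\ot B}}$. The diagram
\[
Y\longrightarrow B\ot Y\rightrightarrows B\ot B\ot Y
\]
is an equalizer, because the faithful exact functor $B\ot-$ makes it a split equalizer. Therefore $\psi=\id_B\ot h(f)$ for some $f\in v\cC(X,Y)\cong\cA(X,Y)$.

Finally, let $F$ be any fiber functor, over $\Lambda$, and put $\Lambda'=\hat F(B)$. This is a supercommutative $\Lambda$-algebra, and $\Lambda'\ot_\Lambda-$ is faithful by Proposition~\ref{prop:cover}(1). Applying $\hat F$ gives an algebra map $\Inv(B)\to\Lambda'$ and, for $B$-modules $M$, a natural map $\Lambda'\ot_{\Inv(B)}\Inv(M)\to\hat F(M)$. The latter is invertible for $M=B$ and $M=\Pi B$, hence for $M=B\ot Z$ with $Z\in\cC$. We get a monoidal isomorphism
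\[
\Lambda'\ot_{\Inv(B)}F_B\cong\Lambda'\ot_\Lambda F,
\]
which carries $\id\ot\phi_{F_B}$ to $\hat F(\psi)=\id\ot\tilde F(f)$. Since $\phi$ is an operation, it also carries $\id\ot\phi_{F_B}$ to $\id\ot\phi_F$. Hence $\phi_F=\tilde F(f)$.
\end{proof}

\section{Virtual tangles and fusion categories}\label{sec:fusion}

Let $\cC$ be a fusion category in any characteristic, with simple objects $X_i$. Besides $\ev_i:X_i^*\ot X_i\to\one$ and $\coev_i:\one\to X_i\ot X_i^*$, choose a duality in the other direction,
\[
\ev'_i:X_i\ot X_i^*\to\one,\qquad \coev'_i:\one\to X_i^*\ot X_i,
\]
normalized by $\ev_i\coev'_i=1$. The scalars $\nu_i=\ev'_i\coev_i$ are non-zero, and their sum is by definition $\dim\cC$. In characteristic zero $\dim\cC\neq0$. For all this see~\cite[Section 2]{ENO}.

\begin{thm}\label{thm:fusion}
If $\dim\cC\ne0$, the idempotent completion of $v\cC$ is a finite, possibly empty, product of symmetric fusion categories. In characteristic zero it is $\prod_F\Rep(\Gamma_F,z_F)$. Here $F$ runs over the isomorphism classes of monoidal functors $\cC\to\svect$, the group $\Gamma_F$ consists of the monoidal automorphisms of $F$, and $z_F$ is the parity.
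\end{thm}

\subsection{Averaging}
Assume that $\dim\cC\neq0$, and let $\cS$ be a quotient of $v\cC$. For a family $\phi_Z\in\cS(Z\ot U,Z\ot W)$ which is natural in $Z\in\cC$, put
\[
\EE(\phi_Z)=\frac1{\dim\cC}\sum_i\nu_i\,(\ev_i\ot\id_W)(\id_{X_i^*}\ot\phi_{X_i})(\coev'_i\ot\id_U)\ \in\ \cS(U,W).
\]
The letter $Z$ always denotes the variable being averaged. Clearly
\begin{gather*}
\EE(\id_Z\ot f)=f,\qquad \EE(\phi_Z\ot\id_X)=\EE(\phi_Z)\ot\id_X,\\
\EE\big((\id_Z\ot g)\phi_Z(\id_Z\ot f)\big)=g\,\EE(\phi_Z)f .
\end{gather*}
The next identity is the usual handle slide. We include a proof, as $\cC$ is not assumed pivotal.

\begin{lem}\label{lem:slide}
For every object $X$ we have $\EE(\phi_{Z\ot X})=\id_X\ot\EE(\phi_Z)$.
\end{lem}
\begin{proof}
For each $i,j$ choose bases $p_\alpha$ of $\cC(X_i\ot X,X_j)$ and $q_\alpha$ of $\cC(X_j,X_i\ot X)$ with $p_\alpha q_\beta=\delta_{\alpha\beta}$. Define
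\begin{align*}
u_\alpha&=(\id\ot\ev'_j)(\id\ot p_\alpha\ot\id)(\coev'_i\ot\id)\ :\ X\ot X_j^*\to X_i^*,\\
w_\alpha&=(\ev_i\ot\id)(\id\ot q_\alpha\ot\id)(\id\ot\coev_j)\ :\ X_i^*\to X\ot X_j^*.
\end{align*}
These are again bases. By the zigzag identities, the scalar $u_\alpha w_\beta$ satisfies
\[
\nu_i\,u_\alpha w_\beta=\ev'_i(\id\ot u_\alpha w_\beta)\coev_i=\ev'_j(p_\alpha q_\beta\ot\id)\coev_j=\nu_j\delta_{\alpha\beta}.
\]
Hence $\sum_{i,\alpha}\nu_iw_\alpha u_\alpha=\nu_j\id$ for each $j$. By naturality, $\phi_{X_i\ot X}=\sum_{j,\alpha}(q_\alpha\ot\id)\phi_{X_j}(p_\alpha\ot\id)$. Using the zigzag identities again, we find
\[
\dim\cC\cdot\EE(\phi_{Z\ot X})=\sum_{i,j,\alpha}\nu_i(\id_X\ot\ev_j\ot\id)(w_\alpha u_\alpha\ot\phi_{X_j})(\id_X\ot\coev'_j\ot\id).
\]
Summing over $i$ and $\alpha$ gives the result.
\end{proof}

\subsection{Semisimplicity}
\begin{prop}\label{prop:ss}
For every finite quotient $\cS$ of $v\cC$, the algebra $R_\cS$ is semisimple.
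\end{prop}
\begin{proof}
All objects are now projective. Let $N$ be the ideal of radical morphisms. Lemma~\ref{lem:split} with $P_i=\one$ shows that $N=N^\circ$, so $N$ is a tensor ideal. So is $N^2$, the span of the composites of two morphisms of $N$. Since $N$ is nilpotent, we may pass to $\cS/N^2$ and assume that $N^2=0$. We must show that $N=0$.

Call a family of linear maps $\delta:\cS(X,Y)\to N(X,Y)$ a \emph{projection} if it is the identity on $N$, vanishes on the morphisms of $\cC$, and satisfies $\delta(fg)=\delta(f)g+f\delta(g)$. Projections exist. Indeed, by the Wedderburn--Malcev theorem, the radical of $R_\cS$ has a complementary subalgebra containing the image of the semisimple algebra $\cC(T,T)$. Project along this subalgebra. Then extend entrywise, writing each object as a summand in $\cC$ of a sum of copies of $T$.

If $\delta$ is a projection, the family $\delta(\id_Z\ot f)$ is natural in $Z\in\cC$, and
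\[
\delta'(f)=\EE\big(\delta(\id_Z\ot f)\big)
\]
is again a projection. By Lemma~\ref{lem:slide}, $\delta'$ commutes with every functor $\id_X\ot-$. If $\delta$ commutes with every $-\ot\id_X$, then so does $\delta'$. We apply first the mirror image of this construction, which is allowed since reversing $\ot$ does not change $\dim\cC$, and then the construction itself. This gives a projection $\delta$ which commutes with tensoring by identities on both sides.

Fix $Y$ and put $t_Z=\sigma_{Z,Y}^{-1}\delta(\sigma_{Z,Y})$. This endomorphism of $Z\ot Y$ is natural in $Z\in\cC$. Applying $\delta$ to $\sigma_{Z\ot X,Y}=(\sigma_{Z,Y}\ot\id_X)(\id_Z\ot\sigma_{X,Y})$ gives
\[
t_{Z\ot X}=(\id_Z\ot\sigma_{X,Y}^{-1})(t_Z\ot\id_X)(\id_Z\ot\sigma_{X,Y})+\id_Z\ot t_X .
\]
Now average over $Z$. By Lemma~\ref{lem:slide} and the naturality of $\sigma$,
\[
\id_X\ot\EE(t_Z)=\sigma_{X,Y}^{-1}(\EE(t_Z)\ot\id_X)\sigma_{X,Y}+t_X=\id_X\ot\EE(t_Z)+t_X .
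\]
So $t_X=0$. Thus $\delta$ vanishes on handles as well as on $\cC$, and hence $\delta=0$. As $\delta$ is the identity on $N$, we get $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fusion}]
By Lemma~\ref{lem:core} and Proposition~\ref{prop:ss}, every finite dimensional quotient algebra of $R$ is semisimple. So finite dimensional $R$-modules have no non-split extensions. By Voigt's lemma~\cite{Gab}, a module without non-split self-extensions has an open orbit in the variety of modules of its dimension. This variety is of finite type because $R$ is finitely generated, so there are finitely many isomorphism classes in each dimension. By Corollary~\ref{cor:PI}, $R$ has finitely many simple modules, and its Jacobson radical $J$ has finite codimension.

A one-sided ideal of finite codimension in a finitely generated algebra is finitely generated as a module. Hence $R/J^2$ is finite dimensional, and therefore semisimple. This gives $J=J^2$, and $J=0$ by Nakayama's lemma. So $R$ is finite dimensional and semisimple.

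The idempotent completion of $v\cC$ is thus the category of finite dimensional $R$-modules. It is rigid, symmetric and semisimple, with finitely many simple objects. Decomposing its unit writes it as a finite product of symmetric fusion categories. A symmetric monoidal functor from this product to $\svect$ factors through exactly one factor. The description in characteristic zero now follows from Theorem~\ref{thm:deligne} and Proposition~\ref{prop:univ}.
\end{proof}

\begin{rmk}
Super vector spaces are needed even in the simplest case. For $\cC=\vect_{\ZZ/2}$, the virtual crossing of the generator with itself is given by an element of square $1$ in $v\cC(\one,\one)$. Its two eigenvalues correspond to the factors $\Rep(\ZZ/2)$ and $\svect$.
\end{rmk}

\section{Applications}

In this section $k$ has characteristic zero.

\subsection{Invariants of virtual links}
We can now describe all the invariants which Brochier's theorem produces from linear functors on a ribbon fusion category.

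\begin{cor}\label{cor:links}
Let $\cC$ be a ribbon fusion category, and let $F_1,\dots,F_r$ be its monoidal functors to $\svect$ up to isomorphism.
\begin{enumerate}
\item For every monoidal functor $G$ from $\cC$ to a symmetric monoidal category $\cS$, there are orthogonal idempotents $\epsilon_1,\dots,\epsilon_r\in\cS(\one,\one)$ with sum $1$ such that
\[
G_V(L)=\sum_i (F_i)_V(L)\,\epsilon_i
\]
for every $V\in\cC$ and every rotational virtual link $L$.
\item The $k$-valued invariants of closed $\cC$-coloured rotational virtual ribbon graphs which satisfy the skein relations of $\cC$ form a vector space with basis $\tilde F_1,\dots,\tilde F_r$.
\item There is an integer $g$, depending only on $\cC$, such that every morphism of $v\cC$ is a linear combination of diagrams with at most $g$ handles.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:fusion}, the $\tilde F_i$ give an algebra isomorphism $v\cC(\one,\one)\cong k^r$. This proves (2). For (1), let the $\epsilon_i$ be the images under $\tilde G$ of the primitive idempotents. For (3), the finite dimensional algebra $R$ is spanned by diagrams with boundedly many handles, and every object is a summand in $\cC$ of a sum of copies of $T$.
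\end{proof}

No multiplicativity is assumed in (2). If some object has non-integral Frobenius--Perron dimension, then $r=0$ and $v\cC=0$. This applies to the Fibonacci category and to $SU(2)$ at level at least $2$. So although the Jones polynomial extends to virtual links, no extension respects all the skein relations of these categories.

\begin{rmk}
Let $\cC$ be any finite ribbon category, and suppose that $G(T)\ot-$ is faithful. By Theorem~\ref{thm:duality}, a linear relation among virtual tangles which holds for every fiber functor also holds for $G_V$.
\end{rmk}

\subsection{Categories of moderate growth}\label{sec:growth}
A tensor category has \emph{moderate growth} if, for every object $X$, the length of $X^{\ot n}$ is at most exponential in $n$. For symmetric tensor categories this is enough to give a super fiber functor~\cite{Del}. It is not enough for Theorem~\ref{thm:exist}.

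\begin{prop}\label{prop:counter}
There is a finitely generated semisimple tensor category of moderate growth which has a faithful monoidal functor to a symmetric monoidal category, but no monoidal functor to $\vect$.
\end{prop}
\begin{proof}
Let $A$ be the crossed product of the Clifford algebra on anticommuting involutions $e_i$, $i\in\ZZ$, by the shift $se_is^{-1}=e_{i+1}$. It contains unital matrix subalgebras of arbitrarily large size, so it has no non-zero finite dimensional module. The group generated by $s$ and the $e_i$, modulo $\pm1$, is the finitely generated group $\Gamma=\ZZ/2\wr\ZZ$. Choose lifts $u_g$ of its elements, with $u_1=1$. They form a basis of $A$, and $u_gu_{g'}=c(g,g')u_{gg'}$ for a $2$-cocycle $c$ with values $\pm1$.

Grade $\Rep SL_2$ by the parity $|Z|$ of the weights. Let $\cC$ be $\Rep SL_2\boxtimes\vect_\Gamma$, with the associator of $(X\boxtimes g,\,Y\boxtimes g',\,Z\boxtimes g'')$ multiplied by the $3$-cocycle $c(g,g')^{|Z|}$. The twist does not change the fusion rules, so $\cC$ is finitely generated and of moderate growth.

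Suppose that $F:\cC\to\vect$ is monoidal. Let $W$ be the standard representation of $SL_2$, and let $L_g$ be the line $F(\one\boxtimes g)$. The isomorphisms
\[
L_g\ot F(W)\cong F(W\boxtimes g)\cong F(W)\ot L_g
\]
define automorphisms $b_g$ of $F(W)$. The associators of $(g,g',W)$, $(g,W,g')$ and $(W,g,g')$ are $c(g,g')$, $1$ and $1$, so $b_gb_{g'}=c(g,g')b_{gg'}$. This makes $F(W)$ a non-zero finite dimensional $A$-module, which is impossible.

On the other hand, $A$ has the anti-involution $u_g\mapsto u_g^{-1}$, and the coefficient of $u_1$ is a trace $\mathrm{tr}$ invariant under it. Consider the Brauer category whose strands carry beads labelled by $A$. Beads multiply along a strand, pass over cups and caps by the anti-involution, and a loop with bead $u$ has value $-2\,\mathrm{tr}(u)$. This is a symmetric monoidal category with $\End(\one)=k$. Let $\cS$ be its additive idempotent completion.

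The diagrams without beads or crossings form the Temperley--Lieb category with loop value $-2$, whose completion is $\Rep SL_2$. So we have a monoidal functor $G_0:\Rep SL_2\to\cS$. Putting the bead $u_g$ on every strand defines a monoidal automorphism $a_g$ of $G_0$, and $a_ga_{g'}=c(g,g')^{|Z|}a_{gg'}$ on $G_0(Z)$. Set $G(X\boxtimes g)=G_0(X)$. On the pair $(X\boxtimes g,\,Y\boxtimes g')$, use the monoidal structure of $G_0$ precomposed with $\id\ot a_g$. The two composites in the coherence axiom are $\id\ot a_g\ot a_{gg'}$ and $\id\ot a_g\ot a_ga_{g'}$, which differ exactly by the twist of the associator. So $G:\cC\to\cS$ is monoidal. It is faithful because $\cC$ is semisimple and $\one$ is a summand of $X\ot X^*$ for every $X\ne0$.
\end{proof}

\end{document}
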